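\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oM}{\overline{M}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Vol}{\mathrm{Vol}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assump}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[The dichotomy for the singular Yamabe flow]
{A short proof of the concentration--compactness dichotomy for the Yamabe flow on singular spaces}
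\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carron, Lye and Vertman proved a concentration--compactness dichotomy for the normalized Yamabe flow on singular spaces with positive Yamabe constant. We give a short proof under the same hypotheses. Two linear differential inequalities show that the scalar curvature tends to a constant in every $L^p$, $p<\infty$. They replace the lower curvature bound, the superlinear differential inequality and the recursion on the exponent in the usual argument. One test function and the standard bounds for the Green kernel then give the dichotomy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Every conformal class on a closed manifold contains a metric of constant scalar curvature, by the work of Yamabe \cite{Yamabe}, Trudinger \cite{Trudinger}, Aubin \cite{Aubin} and Schoen \cite{Schoen}. Hamilton \cite{Hamilton} proposed to find such a metric as the limit of the flow
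\begin{equation}\label{eq:YF}
\partial_t g=-(S-\sigma)g,
\end{equation}
where $S$ is the scalar curvature of $g$ and $\sigma$ is its mean value. On closed manifolds, convergence was studied by Ye \cite{Ye}, Schwetlick and Struwe \cite{SS} and Brendle \cite{Brendle,Brendle2}. When the Yamabe constant is positive, the difficulty is that volume might concentrate at points.
\medskip

Akutagawa, Carron and Mazzeo \cite{ACM,ACM2} set up the Yamabe problem on a class of singular spaces which includes stratified spaces with iterated edge metrics. Long-time existence of the flow for positive Yamabe constant was treated in this setting by Lye and Vertman \cite{LV} and by Carron, Lye and Vertman \cite{CLV}. Here concentration does occur, since Viaclovsky \cite{Via} found orbifolds on which the Yamabe problem has no solution. The main theorem of \cite{CLV}, a singular counterpart of \cite[Theorem 3.1]{SS}, says that concentration at finitely many points is the only obstruction to subsequential convergence. The purpose of this note is to give a simpler proof of that theorem. We first fix the setting.

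\subsection{The flow and the Yamabe constants}

Let $(M,g_0)$ be a smooth Riemannian manifold of dimension $n\geq3$ and volume $1$, with scalar curvature $S_0$ and Laplacian $\Delta_0$. We suppose that $M$ is open and dense in a compact metric space $(\oM,d)$ whose distance restricts to that of $g_0$, and we view $d\mu=d\Vol_{g_0}$ as a measure on $\oM$. Balls $B(x,r)$ are taken in $\oM$. Gradients and norms refer to $g_0$ unless another metric is displayed. We put
\[
N=\frac{2n}{n-2},\qquad N'=\frac{2n}{n+2},\qquad c_n=\frac{4(n-1)}{n-2},\qquad L_0=-c_n\Delta_0+S_0 .
\]
The space $H^1(M)$ is the completion of the Lipschitz functions on $\oM$ in the $H^1$-norm. All equations are meant weakly, with test functions in $H^1(M)$. For $p>\frac n2$ we let $H^{2,p}(M)=\{v\in H^1(M):\Delta_0v\in L^p(M)\}$, which is the domain of $\Delta_0$ in $L^p$, and we write $\norm{v}_{H^{2,p}(K)}=\norm{v}_{L^p(K)}+\norm{\Delta_0v}_{L^p(K)}$. The bilinear form of $L_0$ and the Yamabe constant are
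\[
Q(v,w)=\int_M\big(c_n\ip{\nabla v}{\nabla w}+S_0vw\big)\,d\mu,\qquad
Y=\inf_{0\neq v\in H^1(M)}\frac{Q(v,v)}{\norm{v}_{L^N}^2}.
\]
For open $U\subset\oM$, let $Y(U)$ be the same infimum over $v$ with compact support in $U$.\footnote{Since $C_c^\infty(M)$ will be dense in $H^1(M)$, one may equally require the support to lie in $U\cap M$.} The local Yamabe constant is $Y_\ell=\inf_x\lim_{r\to0}Y(B(x,r))\geq Y$.

For $g=u^{\frac4{n-2}}g_0$ one has $d\Vol_g=u^Nd\mu$ and $\ip{\nabla v}{\nabla w}_g\,d\Vol_g=u^2\ip{\nabla v}{\nabla w}\,d\mu$. The flow \eqref{eq:YF} becomes
\begin{equation}\label{eq:flow}
L_0u=Su^{N-1},\qquad \partial_tu=-\frac{n-2}{4}(S-\sigma)u,\qquad \sigma=\frac{Q(u,u)}{\Vol_g(M)} .
\end{equation}

\begin{Def}\label{def:flow}
Let $\cA$ be the Banach algebra $H^1(M)\cap L^\infty(M)$. A Yamabe flow is a solution $u\in C^0([0,\infty),\cA)\cap C^2((0,\infty),\cA)$ of \eqref{eq:flow} such that $u(0)=1$ and each $u(t)$ is bounded below by a positive constant.
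\end{Def}

The flow considered in \cite{CLV} is of this kind. Indeed, it is continuous for $t\geq0$ and smooth for $t>0$ with values in $H^{2,p}(M)$, and this space embeds in $\cA$ (see Lemma \ref{lem:Holder}). The dichotomy is a statement about a given flow, and we do not revisit the separate question of its existence.

\subsection{Assumptions on the space}

The following hypotheses are those of \cite{CLV}. They are in force throughout.

\begin{Assump}\label{ass:Y}
$Y>0$.
\end{Assump}

\begin{Assump}\label{ass:adm}
$(M,g_0)$ is admissible, which means the following.
\begin{itemize}
\item $C_c^\infty(M)$ is dense in $H^1(M)$.
\item The $n$-dimensional Hausdorff measure is absolutely continuous with respect to $\mu$, and both are Ahlfors regular. In particular, $C^{-1}r^n\leq\mu(B(x,r))\leq Cr^n$ for $x\in\oM$ and $2r<\diam\oM$.
\item There is $A>0$ with $\norm{v}_{L^N}\leq A\big(\norm{\nabla v}_{L^2}+\norm{v}_{L^2}\big)$ for all $v\in H^1(M)$.
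\item $S_0\in L^q(M)$ for some $q\in(\frac n2,\infty)$. We fix any such $q$.
\end{itemize}
\end{Assump}

\begin{Assump}\label{ass:P}
There is $C>0$ with $\norm{v-v_B}_{L^2(B)}\leq Cr\norm{\nabla v}_{L^2(B)}$ for every ball $B$ of radius $r\leq\diam\oM$ and every Lipschitz $v$, where $v_B$ is the mean of $v$ on $B$.
\end{Assump}

\subsection{The main results}

Theorem \ref{thm:main} is the dichotomy \cite[Theorem 4.9]{CLV}. It says that every sequence $u(t_k)$ with $t_k\to\infty$ has a subsequence which converges to a solution of the Yamabe equation, either globally or away from finitely many concentration points. Proposition \ref{prop:mass} recovers the bound on the number of these points and the small-energy criterion of \cite{CLV}.
\medskip

The main simplification is in the proof of Proposition \ref{prop:decay}, which says that $S$ tends to a constant in $L^p(M,g)$ for all $p<\infty$. In the smooth case this is due to Schwetlick and Struwe \cite{SS}. The established argument, in \cite[Lemma 3.3]{SS}, \cite[Proposition 3.1]{Brendle} and \cite[Section 3]{CLV}, has three parts. One bounds $S$ from below. One then shows that $F_p=\int|S-\sigma|^p\,d\Vol_g$ is integrable in time for $p<\frac n2+1$. Finally one combines this with the superlinear inequality
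\[
F_p'\leq CF_p+CF_p^{1+\frac{2}{2p-n}} .
\]
Large $p$ are reached by a recursion. Variants appear in \cite{Mayer,JX} and, for $p=2$, in the recent paper \cite{ChenMa}.

From this argument we keep two ideas: powers of $S$ below $\frac n2$ evolve with a favourable sign, and $Y>0$ gives a Sobolev inequality along the flow. Our change is to truncate $S$ just above its limit and to add a slightly subcritical power to the critical one. The reaction term is then \emph{bounded above pointwise}, and it vanishes outside a set whose volume is integrable in time. This gives a linear differential inequality for the critical norm. A second inequality of the same form treats any large $p$ in one step.

The elliptic part rests on classical ideas: the test function of Trudinger \cite{Trudinger} and Brezis--Kato \cite{BK}, and the concentration measures of Lions \cite{Lions}, which are also used in \cite{SS,CLV}. We arrange it so that a single estimate controls both the sequence and its limit, without iteration, local Sobolev constants or a Harnack inequality for Schr\"odinger operators. Beyond textbook analysis, the only quoted result is Theorem \ref{thm:Green}, on the Green kernel of the fixed operator $\Delta_0$.

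\section{Decay of the scalar curvature}

Let $u$ be a Yamabe flow. Since $u(t)$ is invertible in $\cA$, equation \eqref{eq:flow} shows that $S=\sigma-\frac4{n-2}u^{-1}\partial_tu$ lies in $C^1((0,\infty),\cA)$. It also shows that $\sigma$ is the mean of $S$ and that $\partial_t\,d\Vol_g=-\frac n2(S-\sigma)\,d\Vol_g$. Hence $\Vol_g(M)=1$ and $\sigma\geq Y$. In this section all integrals are over $M$ with respect to $d\Vol_g$, unless indicated otherwise.

We begin with the standard identities. The product rule gives
\begin{equation}\label{eq:product}
\ip{\nabla(uv)}{\nabla(uw)}=u^2\ip{\nabla v}{\nabla w}+\ip{\nabla u}{\nabla(uvw)} .
\end{equation}
Testing $L_0u=Su^{N-1}$ with $uvw$, we obtain the conformal covariance of $Q$:
\begin{equation}\label{eq:cov}
Q(uv,uw)=\int\big(c_n\ip{\nabla v}{\nabla w}_g+Svw\big),\qquad v,w\in\cA .
\end{equation}

\begin{Lem}\label{lem:evol}
For $\Phi\in C^1(\R)$ put $R_\Phi=(S-\sigma)\big(S\Phi'(S)-\frac n2\Phi(S)\big)$. If $\Phi\in C^2(\R)$, then for $t>0$
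\begin{equation}\label{eq:evol}
\frac{d}{dt}\int\Phi(S)=-(n-1)\int\Phi''(S)|\nabla S|_g^2+\int R_\Phi .
\end{equation}
If $\Phi$ is convex and only $C^1$, then $\frac d{dt}\int\Phi(S)\leq\int R_\Phi$.
\end{Lem}

\begin{proof}
Differentiate $Q(u,\phi)=\int Su^{N-1}\phi\,d\mu$ in time for fixed $\phi\in\cA$, and then put $\phi=uw$. This gives
\[
-\frac{n-2}4\,Q\big(u(S-\sigma),uw\big)=\int\Big(\partial_tS-\frac{n+2}4S(S-\sigma)\Big)w .
\]
By \eqref{eq:cov}, this reads $\int w\,\partial_tS=-(n-1)\int\ip{\nabla S}{\nabla w}_g+\int S(S-\sigma)w$. Take $w=\Phi'(S)$ and insert the result into
\[
\frac d{dt}\int\Phi(S)=\int\Big(\Phi'(S)\partial_tS-\frac n2(S-\sigma)\Phi(S)\Big)
\]
to get \eqref{eq:evol}. The last display involves only $\Phi$ and $\Phi'$, and $S(t)$ is bounded, so the second claim follows by mollifying $\Phi$.
\end{proof}

The choice $\Phi(\xi)=\xi$ gives
\begin{equation}\label{eq:sigma}
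\sigma'=-\frac{n-2}2\int(S-\sigma)^2 .
\end{equation}
Thus $\sigma$ decreases to a limit $\sigma_\infty\geq Y$, and $\sigma'$ is integrable on $(0,\infty)$.

\begin{Prop}\label{prop:decay}
For every $p<\infty$ we have $\lim\limits_{t\to\infty}\norm{S-\sigma_\infty}_{L^p(M,g)}=0$.
\end{Prop}

\begin{proof}
Fix $\delta>0$, and consider only times at which $\sigma\leq\sigma_\infty+\delta$. Constants may depend on $\delta$ and $p$, but not on $t$. Put
\[
a=\sigma_\infty+2\delta,\qquad b=\sigma_\infty-2\delta,\qquad z=\dist(S,[b,a]),\qquad f=(S-a)_+ .
\]
On $\{z>0\}$ we have $|S-\sigma|\geq\delta$. So $\Vol_g\{z>0\}\leq C|\sigma'|$ by \eqref{eq:sigma}. Consequently, for any nonnegative $C^1$ function $y(t)$,
\begin{equation}\label{eq:ode}
y'+y\leq C\,\Vol_g\{z>0\}\ \text{ for large }t\qquad\Longrightarrow\qquad y(t)\to0 .
\end{equation}
Indeed, for some $T$ we have $y(t)\leq e^{T-t}y(T)+C\int_T^te^{\tau-t}|\sigma'(\tau)|\,d\tau$, which tends to $0$ by dominated convergence.

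For $\Phi=\dist(\,\cdot\,,[b,a])^p$ with $p>1$, the term $R_\Phi$ vanishes on $\{z=0\}$, and
\[
R_\Phi=\begin{cases}
\phantom{-}(z+a-\sigma)\big((p-\frac n2)z^p+paz^{p-1}\big)&\text{on }\{S>a\},\\[2pt]
-(z+\sigma-b)\big((p-\frac n2)z^p-pbz^{p-1}\big)&\text{on }\{S<b\}.
\end{cases}
\]
Hence, with the upper sign on $\{S>a\}$ and the lower sign on $\{S<b\}$,
\begin{equation}\label{eq:reaction}
R_\Phi\leq\pm\Big(p-\frac n2\Big)z^{p+1}+C(1+z^p).
\end{equation}

\noindent\textbf{Step 1: The critical exponent.}
Take
\[
\Phi(\xi)=(\xi-a)_+^{\frac n2}+(\xi-a)_+^{\frac n2-\frac14},\qquad y=\int\Phi(S).
\]
Both exponents exceed $1$, so $\Phi$ is convex and $C^1$. On $\{S>a\}$ we have $z=f$, and \eqref{eq:reaction} applies to each summand. Elsewhere $\Phi(S)$ and $R_\Phi$ vanish. By Lemma \ref{lem:evol},
\[
y'+y\leq\int_{\{S>a\}}\Big(-\frac14f^{\frac n2+\frac34}+C\big(1+f^{\frac n2}\big)\Big).
\]
The integrand is bounded above by a constant. Thus \eqref{eq:ode} gives $\norm{f}_{L^{n/2}(M,g)}\to0$.
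\medskip

\noindent\textbf{Step 2: Large exponents.}
Let $p\geq n$. Take $\Phi=\dist(\,\cdot\,,[b,a])^p\in C^2(\R)$, $y=\int z^p$ and $w=z^{p/2}\in\cA$. Then
\[
(n-1)\Phi''(S)|\nabla S|_g^2=\frac{(n-2)(p-1)}{p}\,c_n|\nabla w|_g^2\geq\frac{c_n}2|\nabla w|_g^2 .
\]
By Step 1, $(2p+1)\norm{f}_{L^{n/2}(M,g)}\leq Y$ for large $t$. H\"older's inequality, \eqref{eq:cov} and $S\leq f+a$ then give
\[
(2p+1)\int fw^2\leq Y\norm{uw}_{L^N}^2\leq Q(uw,uw)\leq\int\big(c_n|\nabla w|_g^2+fw^2+aw^2\big).
\]
So the gradient term in \eqref{eq:evol} is at most $-p\int fz^p+\frac a2\int z^p$. We add \eqref{eq:reaction}. The coefficient of $z^{p+1}$ becomes $-\frac n2$ on $\{S>a\}$, and it is $\frac n2-p\leq-\frac n2$ on $\{S<b\}$. Therefore
\[
y'+y\leq\int_{\{z>0\}}\Big(-\frac n2z^{p+1}+C(1+z^p)\Big).
\]
Again the integrand is bounded above, and \eqref{eq:ode} gives $\norm{z}_{L^p(M,g)}\to0$. Since $|S-\sigma_\infty|\leq z+2\delta$ and $\delta$ is arbitrary, the claim holds for $p\geq n$. It follows for smaller $p$ because $\Vol_g(M)=1$.
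\end{proof}

\section{The concentration--compactness dichotomy}

From now on, integrals and norms are again taken with respect to $\mu$ unless indicated otherwise.

\subsection{Analytic tools}

The form $\int|\nabla v|^2\,d\mu$ on $H^1(M)$ is a regular, strongly local Dirichlet form on $\oM$. Its intrinsic distance is $d$, because a continuous function in $H^1(M)$ is $1$-Lipschitz exactly when $|\nabla v|\leq1$ almost everywhere. Ahlfors regularity and Assumption \ref{ass:P} are then the hypotheses of the following linear result.

\begin{Thm}[{\cite[Section 4.3, Proposition 4.7]{ACM2}}]\label{thm:Green}
There is a symmetric kernel $G$ on $\oM\times\oM$, continuous off the diagonal, such that for every bounded measurable $\phi$ the function $G\phi=\int G(\cdot,z)\phi(z)\,d\mu(z)$ lies in $H^1(M)$ and solves $-\Delta_0G\phi=\phi-\int\phi\,d\mu$. Moreover, there are $C,\beta>0$ such that
\begin{align*}
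|G(y,z)|&\leq C\,d(y,z)^{2-n},\\
|G(y,z)-G(y',z)|&\leq C\Big(\frac{d(y,y')}{d(y,z)}\Big)^{\beta}d(y',z)^{2-n}\quad\text{if }d(y,y')\leq\tfrac12d(y,z).
\end{align*}
\end{Thm}

The first lemma is a local form of \cite[Theorem 4.8]{ACM2}.

\begin{Lem}\label{lem:Holder}
Let $s>\frac n2$ and $0<\gamma<\min\{1,\beta,2-\frac ns\}$. If $v\in H^1(M)$ and $-\Delta_0v=h\in L^{N'}(M)$, then for every ball
\[
\norm{v}_{C^\gamma(B(x,r))}\leq C(r,s,\gamma)\big(\norm{v}_{L^1(M)}+\norm{h}_{L^1(M)}+\norm{h}_{L^s(B(x,2r))}\big).
\]
\end{Lem}

\begin{proof}
Let $\bar v=\int v\,d\mu$. For bounded $\phi$ we have
\[
\int(v-\bar v)\phi\,d\mu=\int\ip{\nabla v}{\nabla G\phi}\,d\mu=\int h\,G\phi\,d\mu=\int\phi\,Gh\,d\mu,
\]
so $v=\bar v+Gh$ almost everywhere. For distinct $y,y'\in B(x,r)$,
\[
|G(y,z)|+\frac{|G(y,z)-G(y',z)|}{d(y,y')^\gamma}\leq C\big(d(y,z)^{2-n-\gamma}+d(y',z)^{2-n-\gamma}\big).
\]
For the difference quotient, use the second bound of Theorem \ref{thm:Green} if $d(y,y')\leq\frac12d(y,z)$. Otherwise $d(y,z)$ and $d(y',z)$ are at most $3d(y,y')$, and the first bound suffices. As a function of $z$, the right-hand side is at most $Cr^{2-n-\gamma}$ outside $B(x,2r)$. By Ahlfors regularity it is also bounded in $L^{s/(s-1)}$, since $(n-2+\gamma)\frac s{s-1}<n$. Now apply H\"older's inequality.
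\end{proof}

The second lemma is the Trudinger--Brezis--Kato estimate. A high power of the cut-off function lets us reach any exponent in one step.

\begin{Lem}\label{lem:BK}
Let $\theta\geq1$ and $\eta=(2A(1+\theta))^{-2}$. Suppose $0\leq u\in H^1(M)$ satisfies $\norm{u}_{L^1}\leq1$ and $-\Delta_0u=Vu$, where $V\in L^{n/2}(M)$ and $\norm{V}_{L^{n/2}(B(x,3r))}\leq\eta$. Then
\[
\norm{u}_{L^{N(1+\theta)}(B(x,2r))}\leq C(\theta,r).
\]
\end{Lem}

\begin{proof}
Let $0\leq\chi\leq1$ be Lipschitz with $\chi=1$ on $B(x,2r)$, $\chi=0$ outside $B(x,3r)$ and $|\nabla\chi|\leq1/r$. For $j\geq1$ put
\[
m=n(1+\theta),\qquad \tau=\min\{u,j\},\qquad w=\chi^m\tau^\theta,\qquad v=uw,\qquad E=u\tau^\theta\nabla(\chi^m).
\]
By the chain rule, $v$ and $uw^2$ lie in $H^1(M)$. Testing the equation with $uw^2$ and using \eqref{eq:product}, we get
\[
\norm{\nabla v}_{L^2}^2=\norm{u\nabla w}_{L^2}^2+\int Vv^2\,d\mu\leq\norm{u\nabla w}_{L^2}^2+\eta\norm{v}_{L^N}^2 .
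\]
Almost everywhere, $u\nabla w=\frac\theta{1+\theta}\nabla v+\frac1{1+\theta}E$ on $\{u<j\}$ and $u\nabla w=E$ on $\{u\geq j\}$. Thus $|u\nabla w|\leq\frac{\theta}{1+\theta}|\nabla v|+|E|$, and so
\[
\norm{\nabla v}_{L^2}\leq(1+\theta)\big(\norm{E}_{L^2}+\sqrt\eta\,\norm{v}_{L^N}\big).
\]
The Sobolev inequality and the choice of $\eta$ give $\norm{v}_{L^N}\leq C(\norm{E}_{L^2}+\norm{v}_{L^2})$. Next,
\[
|E|+v\leq C\chi^{m-1}u\tau^\theta=Cv^{1-\frac1m}(u\tau^\theta)^{\frac1m}\leq Cv^{1-\frac1m}u^{\frac1n}.
\]
Since $\frac12=\frac1N+\frac1n$ and $\mu(M)=1$, H\"older's inequality yields $\norm{v}_{L^N}\leq C\norm{v}_{L^N}^{1-1/m}$. So $\norm{v}_{L^N}\leq C(\theta,r)$, and we let $j\to\infty$.
\end{proof}

Together, the two lemmas give regularity wherever the volume is small. We fix $s\in(\frac n2,q)$, an exponent $\gamma$ as in Lemma \ref{lem:Holder}, and $\theta\geq1$ with $\frac1q+\frac1{1+\theta}\leq\frac1s$.

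\begin{Prop}\label{prop:reg}
For every $\Lambda>0$ there is $\varepsilon>0$ with the following property. Let $0\leq u\in H^1(M)$ solve $L_0u=Su^{N-1}$ for a measurable function $S$, and suppose
\[
\int_Mu^Nd\mu\leq1,\qquad\int_M|S|^qu^Nd\mu\leq\Lambda,\qquad\int_{B(x,3r)}(1+u^N)\,d\mu\leq\varepsilon .
\]
Then $\norm{u}_{C^\gamma(B(x,r))}+\norm{\Delta_0u}_{L^q(B(x,r))}\leq C(\Lambda,r)$.
\end{Prop}

\begin{proof}
We have $-\Delta_0u=Vu$ with $c_nV=Su^{N-2}-S_0$. Since $(N-2)\frac n2=N$, H\"older's inequality gives, for every Borel set $B$,
\[
\norm{V}_{L^{n/2}(B)}\leq\big(\Lambda^{1/q}+\norm{S_0}_{L^q}\big)\Big(\int_B(1+u^N)\,d\mu\Big)^{\frac2n-\frac1q}.
\]
Taking $B=M$ bounds $\Delta_0u$ in $L^{N'}(M)$. Taking $B=B(x,3r)$ shows that Lemma \ref{lem:BK} applies if $\varepsilon$ is small. Hence $(1+u)^N$ is bounded in $L^{1+\theta}(B(x,2r))$. Since $N/q<N-1$, we also have
\begin{equation}\label{eq:pointwise}
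|\Delta_0u|\leq\big(|S_0|+|S|u^{N/q}\big)(1+u)^N,
\end{equation}
and the first factor is bounded in $L^q(M)$. So $\Delta_0u$ is bounded in $L^s(B(x,2r))$, and Lemma \ref{lem:Holder} bounds $u$ in $C^\gamma(B(x,r))$. The $L^q$ bound now follows from \eqref{eq:pointwise}.
\end{proof}

\subsection{Behaviour of the flow at infinite time}

\begin{Thm}\label{thm:main}
Suppose Assumptions \ref{ass:Y}--\ref{ass:P} hold. Let $u$ be a Yamabe flow, let $0<t_k\to\infty$, and put $u_k=u(t_k)$. Then there are $\alpha\in(0,1)$ and a nonnegative $u_\infty\in H^{2,q}(M)$ solving
\begin{equation}\label{eq:Yamabe}
-c_n\Delta_0u_\infty+S_0u_\infty=\sigma_\infty u_\infty^{\frac{n+2}{n-2}}
\end{equation}
such that, along a subsequence, exactly one of the following holds.
\begin{enumerate}[label=\roman*)]
\item $u_k\to u_\infty$ strongly in $H^1(M)$ and in $C^\alpha(\oM)$.
\item $u_k\to u_\infty$ weakly, but not strongly, in $H^1(M)$. There is a nonempty finite set $F\subset\oM$ such that, for every compact $K\subset\oM\setminus F$, the sequence $u_k$ is bounded in $H^{2,q}(K)$ and converges to $u_\infty$ in $C^\alpha(K)$. Moreover, the volume measures converge weakly:
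\begin{equation}\label{eq:measure}
u_k^N\mu\rightharpoonup u_\infty^N\mu+\sum_{x\in F}m_x\delta_x,\qquad m_x>0 .
\end{equation}
\end{enumerate}
\end{Thm}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Write $g_k=g(t_k)$ and $S_k=S(t_k)$, and fix $\alpha\in(0,\gamma)$.
\medskip

\noindent\textbf{Step 1: The set $F$.}
We have $\norm{u_k}_{L^N}=1$ and
\[
c_n\norm{\nabla u_k}_{L^2}^2=\sigma(t_k)-\int S_0u_k^2\,d\mu\leq\sigma(0)+\norm{S_0}_{L^{n/2}} .
\]
Pass to a subsequence along which $u_k\rightharpoonup u_\infty$ in $H^1(M)$ and $u_k^N\mu\rightharpoonup\mu_\infty$, a probability measure on $\oM$. Then $u_\infty\geq0$ and $\norm{u_\infty}_{L^N}\leq1$. By Proposition \ref{prop:decay}, there is $\Lambda\geq\sigma_\infty^q$ with $\int|S_k|^qu_k^Nd\mu\leq\Lambda$ for all $k$. Let $\varepsilon$ be given by Proposition \ref{prop:reg} and put
\[
F=\{x\in\oM:\mu_\infty(\{x\})\geq\varepsilon\}.
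\]
This set has at most $1/\varepsilon$ points.
\medskip

\noindent\textbf{Step 2: Convergence away from $F$.}
Let $x\notin F$. For small $r$, the closure of $B(x,3r)$ has $(\mu+\mu_\infty)$-measure less than $\varepsilon$. So $\int_{B(x,3r)}(1+u_k^N)\,d\mu\leq\varepsilon$ for all large $k$, and for all $k$ after decreasing $r$. Proposition \ref{prop:reg} bounds $u_k$ in $C^\gamma$ and $H^{2,q}$ on $B(x,r)$. By Arzel\`a--Ascoli and the weak convergence, $u_k\to u_\infty$ uniformly on this ball. A finite covering shows that $u_k$ is bounded in $C^\gamma(K)$ and $H^{2,q}(K)$ for each compact $K\subset\oM\setminus F$. By interpolation it converges in $C^\alpha(K)$. In particular $\mu_\infty=u_\infty^N\mu$ on $\oM\setminus F$, which gives \eqref{eq:measure}.
\medskip

\noindent\textbf{Step 3: The limit.}
For $\phi\in H^1(M)$,
\[
\Big|Q(u_k,\phi)-\sigma_\infty\int u_k^{N-1}\phi\,d\mu\Big|\leq\norm{S_k-\sigma_\infty}_{L^{N'}(M,g_k)}\norm{\phi}_{L^N}\longrightarrow0
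\]
by Proposition \ref{prop:decay}. The functions $u_k^{N-1}$ are bounded in $L^{N'}$ and converge almost everywhere to $u_\infty^{N-1}$, so they converge weakly in $L^{N'}$. This proves \eqref{eq:Yamabe}. The measure $(1+u_\infty^N)\mu$ has no atoms. Hence Proposition \ref{prop:reg} applies to $u_\infty$, with $S=\sigma_\infty$, near \emph{every} point of $\oM$. By compactness, $u_\infty\in H^{2,q}(M)\cap C^\gamma(\oM)$.
\medskip

\noindent\textbf{Step 4: The two cases.}
If $F$ is empty, Step 2 applies with $K=\oM$, and
\[
\norm{\nabla(u_k-u_\infty)}_{L^2}^2\leq\norm{\Delta_0(u_k-u_\infty)}_{L^1}\norm{u_k-u_\infty}_{L^\infty}\longrightarrow0 .
\]
This is case i). If $F$ is not empty, \eqref{eq:measure} gives $\norm{u_\infty}_{L^N}<1=\norm{u_k}_{L^N}$. So the convergence is not strong in $H^1(M)$, and we are in case ii).
\end{proof}

\subsection{Small energy prevents concentration}

We finish by recovering the quantitative statements which accompany the dichotomy in \cite[Remark 4.14, Proposition 4.17]{CLV}. The argument is that of Lions \cite{Lions}.

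\begin{Prop}\label{prop:mass}
In case ii) of Theorem \ref{thm:main}, $m_x\geq(Y_\ell/\sigma_\infty)^{n/2}$ for every $x\in F$, and therefore $\#F\leq(\sigma_\infty/Y_\ell)^{n/2}$. In particular, only case i) occurs if $\sigma_\infty<Y_\ell$, which holds whenever $\norm{(S_0)_+}_{L^{n/2}}<Y_\ell$.
\end{Prop}

\begin{proof}
Let $x\in F$ and $\chi=(1-d(x,\cdot)/r)_+$. By \eqref{eq:cov},
\[
Y(B(x,2r))\Big(\int\chi^Nu_k^Nd\mu\Big)^{\frac2N}\leq Q(u_k\chi,u_k\chi)=\int\big(c_n|\nabla\chi|^2u_k^2+S_k\chi^2u_k^N\big)\,d\mu .
\]
The functions $u_k$ are bounded in $L^N$ and converge almost everywhere, so they converge in $L^2$. Their limit $u_\infty$ is bounded. Letting $k\to\infty$ and using Proposition \ref{prop:decay}, we obtain
\[
Y(B(x,2r))\,m_x^{2/N}\leq Cr^{n-2}+\sigma_\infty\,\mu_\infty(B(x,r)).
\]
As $r\to0$ this gives $Y_\ell\leq\sigma_\infty m_x^{2/n}$. The remaining claims follow from $\sum_{x\in F}m_x\leq1$ and $\sigma_\infty\leq\sigma(0)=\int S_0\,d\mu\leq\norm{(S_0)_+}_{L^{n/2}}$.
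\end{proof}

\end{document}
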